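\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\widetilde{W}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\tfrac12}
\newcommand{\no}{\varnothing}

\begin{document}

\title{Bruhat order on abaci for the classical affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

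\begin{abstract}
We describe the Bruhat order on the affine Weyl groups of types $\tB$ and $\tD$, and on all of their parabolic quotients, by entrywise comparison of explicit statistics of abacus diagrams. These are rank functions with two parity corrections, together with half-spin numbers in type $\tD$. For the quotients modeled by symmetric core partitions, the criterion becomes containment of diagrams, a parity condition on the symmetric components of the skew shape, and, in type $\tD$, a short list of further inequalities. This corrects a criterion of Hanusa and Jones, which fails in types $\tB/B$, $\tB/D$ and $\tD/D$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\W$ be an affine Weyl group of classical type, realized as a group of infinite permutations. In type $\tA$, the Bruhat order can be read from abacus diagrams. Lascoux \cite{Las} showed that on a maximal parabolic quotient it is containment of core partitions. By a theorem of Deodhar \cite{Deo}, two arbitrary elements are then compared by comparing a tuple of cores; see also \cite{JL,Ros}. Equivalently, one compares rank functions entry by entry. Bj\"orner and Brenti prove this form of the criterion in types $\tA$ and $\tC$ \cite[Theorems 8.3.7 and 8.4.8]{BB}, but give none for $\tB$ or $\tD$.

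Hanusa and Jones \cite{HJ} modeled the four quotients $\tC/C$, $\tB/B$, $\tB/D$ and $\tD/D$ by abaci and symmetric $(2n)$-cores. In response to a question of Billey and Mitchell \cite{BM}, they described the Bruhat order on these quotients as a modified containment order, tested row by row \cite[Theorem 5.11]{HJ}. Their description is correct for $\tC/C$. We will see that in the other three types it relates some elements that are not comparable.

In this paper we give a criterion for the groups $\tB_n$, $\tC_n$, $\tD_n$ and for every one of their parabolic quotients. Our main result, Theorem~\ref{t:main}, says that $x\le w$ exactly when each statistic in the following table is at most as large for $x$ as for $w$. For a quotient, only the abaci attached to the omitted nodes of the Coxeter graph are needed.
\[
\begin{tabular}{|c|l|}
\hline
Type & Statistics \\
\hline
$\tC$ & ranks \\
$\tB$ & ranks with up to two parity marks \\
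$\tD$ & ranks with up to two parity marks, and half-spin numbers \\
\hline
\end{tabular}
\]
Theorem~\ref{t:cores} translates this to the cores of \cite{HJ}. In types $\tB/B$ and $\tB/D$, for instance, $\mu\le\lambda$ if and only if $\mu\subseteq\lambda$ and every connected component of $\lambda/\mu$ that is symmetric about a fork diagonal has an even number of boxes.

A single parity mark is an affine version of the parity condition for the finite group $D_n$, due to Proctor \cite{Pro} and stated with empty rectangles in \cite[Theorem 8.2.8]{BB}. Example~\ref{ex:double} shows that one mark is not enough in the affine setting. The closest general result is that of Schremmer \cite{Sch}, who characterizes the Bruhat order in every affine Weyl group by the existence of elements of the finite Weyl group satisfying certain inequalities. These involve the weight function of the quantum Bruhat graph, which in classical types can be extracted from Ishii's tableau criteria for the semi-infinite order \cite{Ish}. Our criterion involves no search over the finite Weyl group, and each of its statistics is computed from one abacus of one element. To our knowledge it is the first criterion of this kind in types $\tB$ and $\tD$.

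The proof does not use the results of \cite{Ish,Sch}, but it shares with \cite{Sch} the idea of moving both elements far from the identity. Its main recursion is a marked form of the min-plus description of the Demazure product in type $A$, due to Tiskin and extended by Pflueger; see \cite{Pfl}.

Section~\ref{s:abaci} fixes notation, Section~\ref{s:marked} states the criterion, and Section~\ref{s:cores} treats symmetric cores. The longer arguments are collected in Section~\ref{s:proofs}, and Section~\ref{s:future} lists some open questions.

\section{Mirrored permutations and charged abaci}\label{s:abaci}

\subsection{Definitions}

We work on the set $H=\Z+\h$, and an open interval always means its intersection with $H$. A multiple $c$ of $n$ is called a {\bf mirror}, and a subset $\{y,2c-y\}$ of $H$ is a {\bf $c$-pair}. Let $G$ be the group of bijections $w$ of $H$ such that $w(2c-y)=2c-w(y)$ for all mirrors $c$. These satisfy $w(y+2n)=w(y)+2n$. The relabeling $m(2n+1)+i\mapsto 2nm+i-\h$, for $1\le i\le 2n$, identifies the mirrored $\Z$-permutations of \cite{EE,HJ} with $G$.

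The {\bf residue} of an integer $j$ is the number $\res(j)\in\{0,\dots,n\}$ with $j\equiv\pm\res(j)$ mod $2n$. Let $g_k\in G$ exchange $j-\h$ and $j+\h$ for every $j$ of residue $k$. In each type, we declare some of the mirrors to be {\bf forks}:
\[
\begin{tabular}{|l|c|c|c|c|}
\hline
Type & $\tC/C$ & $\tB/B$ & $\tB/D$ & $\tD/D$\\
\hline
Residues of the forks & none & $0$ & $n$ & $0$ and $n$\\
Rank & $n\ge2$ & $n\ge3$ & $n\ge3$ & $n\ge4$\\
\hline
\end{tabular}
\]
Set $s_k=g_k$, except that $s_0=g_0g_1g_0$ if $0$ is a fork and $s_n=g_ng_{n-1}g_n$ if $n$ is a fork. In these two cases we call $g_0$, respectively $g_n$, a {\bf twist}. Let $\W$ be generated by $S=\{s_0,\dots,s_n\}$, and let $W$ be generated by $s_1,\dots,s_n$.

\begin{definition}
For $w\in G$ and $a\in\Z$, the {\bf abacus of charge $a$} is the set $B_w(a)=w((-\infty,a))$. Its elements are {\bf beads} and the other elements of $H$ are {\bf gaps}. The classes of $H$ mod $2n$ are {\bf runners}, and a runner is {\bf opposite} to its negative. For $j\in\Z$, the {\bf rank} $r_w(a,j)$ is the number of beads of $B_w(a)$ greater than $j$.
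\end{definition}

Abaci of arbitrary charge in the classical affine types also appear in \cite{LZZ}.

We use the following standard facts \cite[Sections 8.4--8.6]{BB}. The pair $(\W,S)$ is a Coxeter system of the indicated type, and $\W$ is the normal subgroup of $G$ on which $r_w(c,c)$ is even for all forks $c$. Conjugation by a twist exchanges $s_0$ with $s_1$, or $s_n$ with $s_{n-1}$, and fixes the other generators.

Say that $w\in G$ is {\bf reversed at $k$} if $w^{-1}(j+\h)<w^{-1}(j-\h)$ for all $j$ of residue $k$. For $w\in\W$ and $k$ not a fork, $s_kw<w$ if and only if $w$ is reversed at $k$. If $0$ is a fork, then $s_0w<w$ if and only if $g_0w$ is reversed at $1$. If $n$ is a fork, then $s_nw<w$ if and only if $g_nw$ is reversed at $n-1$.

\begin{lemma}\label{l:basic}
Let $w\in G$, let $a,j\in\Z$, and let $c$ be a mirror.
\begin{enumerate}
\item[(a)] If $y$ is a bead of $B_w(a)$, then so is $y-2n$. The last beads of the $2n$ runners are the $w(y)$ with $a-2n<y<a$.
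\item[(b)] We have $2c-y\notin B_w(a)$ if and only if $y\in B_w(2c-a)$. In particular, if $c\ge a$ then $B_w(a)$ contains no $c$-pair.
\item[(c)] The number of gaps of $B_w(a)$ less than $j$ is $r_w(-a,-j)=r_w(a,j)+j-a$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) restate the symmetries of $w$. By (b), the number of gaps in (c) is $r_w(-a,-j)$. Its difference with $r_w(a,j)$ is zero at $(0,0)$, rises by one when $j$ does, and falls by one when $a$ rises by one.
\end{proof}

\subsection{Lattice points}

The group $G$ acts on $\R^n$. Here $g_k$ exchanges the coordinates $P_k$ and $P_{k+1}$ for $0<k<n$, while $g_0$ replaces $P_1$ by $2-P_1$ and $g_n$ replaces $P_n$ by $-P_n$. On $\W$, this is the usual action by affine reflections, scaled by $2$. For $j\in\Z$, put
\[ v_j=(1,\dots,1,0,\dots,0),\qquad\text{with $\res(j)$ ones.}\]
These points lie in the closed fundamental alcove, and $g_k$ fixes $v_j$ unless $\res(j)=k$. If $0\le a\le n$ and $P=wv_a$, then for $1\le i\le n$,
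\begin{equation}\label{e:coord}
\begin{aligned}
2nm+(i-\h)\in B_w(a)&\iff 2m<P_i,\\
2nm-(i-\h)\in B_w(a)&\iff 2m<2-P_i.
\end{aligned}
\end{equation}
Indeed, this holds for the identity and is preserved by each $g_k$. Hence $wv_a$ determines $B_w(a)$, and by Lemma~\ref{l:basic}(b) this remains true for all $a\in\Z$. The root lattice coordinate of $w$ in \cite{HJ} is $\h wv_0$.

\section{Marked ranks and half-spin numbers}\label{s:marked}

\subsection{Definitions}

For a mirror $c$ and an integer $j\ne c$, let $I(j,c)$ be the open interval with endpoints $j$ and $2c-j$. A set $T\subseteq H$ {\bf fills} $I(j,c)$ if it contains exactly one element of each $c$-pair in this interval. It does so {\bf with parity} $\eta\in\Z/2$ if the number of its elements between $j$ and $c$ is congruent to $\eta$. Write $j^+$ for the least mirror greater than $j$, and $j^-$ for the greatest mirror less than $j$.

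\begin{definition}\label{d:marked}
Let $w\in G$ and $a,j\in\Z$.
\begin{itemize}
\item A {\bf value mark} $\eta\in\Z/2$ is allowed at $(a,j)$ if $j$ is not a fork, $j^+$ is a fork, and $j^+\ge a$. It forbids the sets $T$ that fill $I(j,j^+)$ with parity $\eta$.
\item A {\bf position mark} $\xi\in\Z/2$ is allowed at $(a,j)$ if $a$ is not a fork, $a^-$ is a fork, and $a^-\le j$. It forbids the sets $T$ such that $w^{-1}T$ fills $I(a,a^-)$ with parity $\xi$.
\end{itemize}
The empty marks $\xi=\no$ and $\eta=\no$ are always allowed and forbid nothing. The {\bf marked rank} $r_w^{\xi,\eta}(a,j)$ is the largest size of a subset of $B_w(a)\cap(j,\infty)$ that neither mark forbids. We call such subsets {\bf admissible}.
\end{definition}

Marked ranks have a closed form. When $\xi\ne\no$, let
\[ K=K_w=w(I(a,a^-))\cap(a^-,\infty). \]
This is the set of beads $y>a^-$ for which $2a^--y$ is also a bead. Call $\xi$ {\bf active} for $w$ if $\xi\equiv r_w(a,a^-)-r_w(a^-,a^-)$; the empty mark is never active.

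\begin{lemma}\label{l:closed}
The mark $\xi$ forbids $T\subseteq B_w(a)\cap(j,\infty)$ if and only if $\xi$ is active and $K\subseteq T$. Consider the conditions
\begin{enumerate}
\item[(V)] $\eta\neq\no$ and $B_w(a)$ fills $I(j,j^+)$ with parity $\eta$;
\item[(P)] $\xi$ is active and $K\subseteq(j,\infty)$.
\end{enumerate}
Then $r^{\xi,\eta}_w(a,j)=r_w(a,j)-d_w$, where $d_w=0$ if neither condition holds, $d_w=2$ if both hold and $K$ is disjoint from $I(j,j^+)$, and $d_w=1$ otherwise.
\end{lemma}
\begin{proof}
The set $w^{-1}K$ fills $I(a,a^-)$ with parity $r_w(a,a^-)-r_w(a^-,a^-)$. Since $j\ge a^-$, we have $w^{-1}T\cap I(a,a^-)=w^{-1}(T\cap K)$, which gives the first claim. By Lemma~\ref{l:basic}(b), the mark $\eta$ forbids $T$ exactly when (V) holds and $T$ contains all beads of $I(j,j^+)$. So each condition that holds obliges us to omit one bead from a specified nonempty set.
\end{proof}

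For $w\in\W$, the marked ranks at $(a,j)$ therefore depend only on $B_w(a)$.

\begin{definition}
In type $\tD$, for $0\le a,j\le n$ and $\theta,\kappa\in\{\pm1\}$, define the {\bf half-spin number}
\[
\sigma^{\theta,\kappa}_w(a,j)=\max\big\{\langle\eps,wv_a-v_j\rangle+\kappa\,\eps_1\cdots\eps_j\ :\ \eps\in\{\pm1\}^n,\ \eps_1\cdots\eps_n=\theta\big\}.
\]
\end{definition}

These also have a closed form. For a real vector $u$, the maximum of $\langle\eps,u\rangle$ over sign vectors with product $\theta$ is
\begin{equation}\label{e:M}
M^\theta(u)=\begin{cases}\sum|u_i|-2\min|u_i| &\text{if }\theta\prod u_i<0,\\ \sum|u_i|&\text{otherwise.}\end{cases}
\end{equation}
For $0<j<n$ and $u=wv_a-v_j$, the half-spin number is the larger of the two values of $M^{\rho}(u_1,\dots,u_j)+M^{\rho\theta}(u_{j+1},\dots,u_n)+\kappa\rho$, with $\rho=\pm1$.

\subsection{Bruhat order on parabolic quotients}

\begin{definition}\label{d:order}
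Let $x,w\in G$ lie in the same coset of $\W$, and let $0\le k\le n$. We write $x\preceq_k w$ if
\[ r_x^{\xi,\eta}(a,j)\le r_w^{\xi,\eta}(a,j) \]
for all $a$ of residue $k$, all $j\in\Z$ and all allowed marks, and if, in type $\tD$, we also have
\[ \sigma_x^{\theta,\kappa}(k,j)\le\sigma_w^{\theta,\kappa}(k,j) \]
for all $0\le j\le n$ and all signs. We write $x\preceq w$ if $x\preceq_k w$ for every $k$.
\end{definition}

Call $J\subsetneq S$ {\bf normalized} if $s_0\in J$ implies $s_1\in J$ when $0$ is a fork, and $s_n\in J$ implies $s_{n-1}\in J$ when $n$ is a fork. Every proper subset of $S$ becomes normalized after conjugating by twists, so this is only a choice of labels for the Coxeter graph.

\begin{theorem}\label{t:main}
Let $x,w\in\W$. Then $x\le w$ in Bruhat order if and only if $x\preceq w$. More generally, if $J\subsetneq S$ is normalized, then $x\W_J\le w\W_J$ in $\W/\W_J$ if and only if $x\preceq_k w$ for every $k$ with $s_k\notin J$.
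\end{theorem}

The proof is given in Section~\ref{s:proofs}. In type $\tC$ there are no marks, and we recover \cite[Theorem 8.4.8]{BB}. The next example shows that the two marks must be used simultaneously.

\begin{example}\label{ex:double}
In $\tB_3$ with forks of residue $0$, let $x$ and $w$ send $(0.5,\,1.5,\,2.5)$ to $(12.5,\,16.5,\,2.5)$ and $(18.5,\,-19.5,\,8.5)$, respectively. The positive beads of charge $2$ are
\begin{align*}
B_x(2):&\quad 0.5,\ 4.5,\ 6.5,\ 10.5,\ 12.5,\ 16.5,\\
B_w(2):&\quad 0.5,\ 1.5,\ 2.5,\ 6.5,\ 7.5,\ 12.5,\ 13.5,\ 18.5,\ 19.5.
\end{align*}
Counting beads shows that $r_w-r_x$ is nonnegative everywhere and positive for $0\le a\le3$, $-13\le j\le19$. By Lemma~\ref{l:basic}(c) and periodicity, it is positive wherever a nonempty mark is allowed and $r_x\neq0$. Hence every inequality with at most one nonempty mark holds.

Now take $(a,j)=(2,10)$ and $(\xi,\eta)=(1,0)$. For $w$, both (V) and (P) hold, and $K=\{18.5,19.5\}$ misses the interval $(10,14)$. For $x$, neither holds. Thus $r_w^{1,0}(2,10)=2<3=r_x^{1,0}(2,10)$, and $x\not\le w$.
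\end{example}

\begin{remark}
For a given pair, it is enough to test $O(n^3)$ inequalities, whatever the lengths of $x$ and $w$. By periodicity we may take $-n<a\le n$. Let $E$ consist of $a$ and the last beads of $B_x(a)$ and $B_w(a)$. By Lemma~\ref{l:closed}, the difference of the marked ranks vanishes for large $|j|$. If $j$ is farther than $4n$ from $E$, this difference is the average of the differences at $j\pm2n$. Only the $j$ within distance $4n$ of $E$ remain.
\end{remark}

\section{Core partitions}\label{s:cores}

\subsection{Definitions}

Let $w\in\W$. Read $B_w(0)$ in increasing order, with a north step for each bead and an east step for each gap. The resulting path bounds a symmetric $(2n)$-core $\mathcal{C}(w)$, which is the core assigned to the coset $wW$ in \cite{HJ}. The box in row $i$ and column $i+j$ lies on {\bf diagonal} $j$. For $j\ge0$, there are $r_w(0,j)$ boxes of $\mathcal{C}(w)$ on diagonal $j$. A {\bf fork diagonal} is one whose index is a fork. Two boxes of a skew shape are connected if they share an edge.

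\subsection{Bruhat order on symmetric $(2n)$-cores}

\begin{theorem}\label{t:cores}
Let $x,w\in\W$ have cores $\mu=\mathcal{C}(x)$ and $\lambda=\mathcal{C}(w)$. Then $xW\le wW$ in $\W/W$ if and only if the following hold.
\begin{enumerate}
\item[(i)] $\mu\subseteq\lambda$.
\item[(ii)] Every connected component of $\lambda/\mu$ that is invariant under reflection in a fork diagonal has an even number of boxes.
\item[(iii)] In type $\tD/D$, we have $M^\theta(xv_0-v_j)\le M^\theta(wv_0-v_j)$ for $0\le j\le n$ and $\theta=\pm1$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{s:coreproof}.

The order of \cite[Definition 5.10]{HJ} examines the strips formed by a fork diagonal and its two neighbors. When $\mu\subseteq\lambda$, it can fail only if some row meets such a strip in one box of $\mu$ and two boxes of $\lambda$. The following examples show that this does not suffice.

\begin{example}
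Each of these pairs is related in the order of \cite{HJ}, but $\lambda/\mu$ has a component with three boxes that is symmetric about the fork diagonal shown.
\[
\begin{tabular}{|c|l|l|c|}
\hline
Type & $\mu$ & $\lambda$ & Diagonal\\
\hline
$\tB_3/D_3$ & $(3,3,2)$ & $(5,4,2,2,1)$ & $3$\\
$\tB_3/B_3$ & $(6,6,2,2,2,2)$ & $(8,7,5,5,4,2,2,1)$ & $6$\\
$\tD_4/D_4$ & $(4,4,2,2)$ & $(6,5,2,2,2,1)$ & $4$\\
\hline
\end{tabular}
\]
So they are counterexamples to \cite[Theorem 5.11]{HJ}. The first is easy to confirm directly. The minimal coset representatives have reduced expressions $x=s_1s_0s_2s_1s_0$ and $w=s_2s_1s_0s_3s_1s_0$. Since $x$ does not involve $s_3$, the relation $x\le w$ would force $x=s_2s_1s_0s_1s_0$. But this element sends $v_0$ to $(2,0,2)$, whereas $xv_0=(0,2,2)$.
\end{example}

\begin{example}
Condition (iii) does not follow from (i) and (ii). In $\tD_4/D_4$, take integers $0<d<m$ and root lattice coordinates $m(1,1,1,1)$ for $x$ and $(m+d)(1,1,1,-1)$ for $w$. By \eqref{e:coord}, we have $r_w(0,j)>r_x(0,j)$ whenever $j\geq 0$ and $r_w(0,j)>0$. Thus $\mu\subseteq\lambda$, and $\lambda/\mu$ is connected with $4d$ boxes on the main diagonal. So (i) and (ii) hold. However, $M^{+1}(xv_0)=8m>4(m+d)=M^{+1}(wv_0)$.
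\end{example}

\section{Proofs}\label{s:proofs}

For $s\in S$, write $s*w$ for the larger of $w$ and $sw$; this extends to the associative Demazure product on $\W$. We first show that Bruhat order is determined by its behavior under this product, and then check that $\preceq$ behaves in the same way.

\subsection{A characterization of Bruhat order}

In this subsection, $\W$ is any irreducible affine Weyl group. The origin is a special vertex of the fundamental alcove $\mathfrak a$, and its stabilizer $W_0$ has longest element $w_0$. Let $\operatorname{dom}(w)$ be the dominant point of the $W_0$-orbit of $w(0)$. We use the following known fact \cite[Section 2]{Lus}, \cite[Section 4]{Ste}. If $x$ and $w$ are longest in their $(W_0,W_0)$-double cosets, then $x\le w$ if and only if $\operatorname{dom}(w)-\operatorname{dom}(x)$ is a nonnegative combination of simple coroots.

\begin{lemma}\label{l:principle}
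Let $\preceq$ be a reflexive and transitive relation on $\W$ that is invariant under inversion. Suppose that for all $s\in S$ and $x,w\in\W$:
\begin{enumerate}
\item[(a)] $w\preceq s*w$;
\item[(b)] if $x\preceq w$, then $s*x\preceq s*w$;
\item[(c)] if $x\preceq w$, then $\operatorname{dom}(w)-\operatorname{dom}(x)$ is a nonnegative combination of simple coroots.
\end{enumerate}
Then $\preceq$ is the Bruhat order.
\end{lemma}
\begin{proof}
By the subword property and induction on $\ell(w)$, properties (a) and (b) show that $x\le w$ implies $x\preceq w$.

For the converse, we claim that for every $x$ there is a $y$, longest in $W_0y$, with $\ell(yx)=\ell(y)+\ell(x)$. Follow a ray from an interior point of $\mathfrak a$ through an interior point of $x^{-1}\mathfrak a$. It moves arbitrarily far beyond each hyperplane separating these two alcoves. The orbit of the origin is a lattice, so there is a coset $zW_0$ all of whose alcoves lie beyond all of these hyperplanes. Take $z$ shortest in this coset. Then $z=x^{-1}u$ and $zw_0=x^{-1}uw_0$, with lengths adding in both products. The element $y=w_0u^{-1}$ proves the claim.

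Suppose that $x\preceq w$ and choose such a $y$. Applying the claim to $(yx)^{-1}$ gives a $y'$, longest in $y'W_0$, such that lengths add in $yxy'$. By (b) and inversion, $yxy'\preceq y*w*y'$. Both elements are longest in their double cosets, so (c) gives $yxy'\le y*w*y'$. Finally, the lifting property \cite[Proposition 2.2.7]{BB} shows that $u<su\le s*v$ implies $u\le v$, and likewise on the right. Removing the letters of $y$ and $y'$ one at a time yields $x\le w$.
\end{proof}

\subsection{Half-spin paths}

In this subsection the type is $\tD$. A {\bf path} is an affine function $\nu(P)=\langle\eps,P\rangle+2m$, with {\bf slope} $\eps\in\{\pm1\}^n$ and $m\in\Z$. Its heights $\nu(v_0),\dots,\nu(v_n)$ form a walk with steps $\eps_1,\dots,\eps_n$, and we order paths by comparing all heights. This is a version of the action of affine Weyl groups on ideals of full heaps studied by Green \cite{Gre}.

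The {\bf class} of $\nu$ is the pair $(\nu(v_0),\nu(v_n))$ mod $4$. Let $G$ act by $g\nu=\nu\circ g^{-1}$. Then $g_k$ changes only the height at $k$. It exchanges a peak and a valley there if $0<k<n$, and changes the height by $\pm2$ if $k\in\{0,n\}$. So $G$ permutes the four classes and $\W$ preserves each one. Negation also permutes the classes. Exactly one of $\nu(v_1)\pm1$ lies in a prescribed even class mod $4$, and similarly at the other end. Therefore
\begin{equation}\label{e:ends}
\text{within a class, $\nu(v_0)$ and $\nu(v_n)$ are nondecreasing functions of $\nu(v_1)$ and $\nu(v_{n-1})$,}
\end{equation}
respectively.

\begin{lemma}\label{l:spin}
The four half-spin inequalities at $(a,j)$ hold if and only if, for every path $\nu$, there is a path $\nu'$ of the same class with
\[ \nu'(v_j)\le\nu(v_j)\quad\text{and}\quad\nu'(wv_a)\ge\nu(xv_a). \]
In that case $M^\theta(xv_a-v_j)\le M^\theta(wv_a-v_j)$ for $\theta=\pm1$.
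\end{lemma}
\begin{proof}
Let $\nu$ have slope $\eps$, and put $\theta=\eps_1\cdots\eps_n$ and $\kappa=\eps_1\cdots\eps_j$. The slopes occurring in its class are the $\eps'$ with product $\theta$. The highest $\nu'$ in the class with slope $\eps'$ and $\nu'(v_j)\le\nu(v_j)$ has $\nu'(v_j)=\nu(v_j)-1+\kappa\eps'_1\cdots\eps'_j$. So the condition on $\nu$ says that
\[ \sigma_w^{\theta,\kappa}(a,j)\ge\langle\eps,xv_a-v_j\rangle+1. \]
This follows from the half-spin inequalities. Conversely, it also gives $\sigma_w^{\theta,-\kappa}(a,j)\ge\langle\eps,xv_a-v_j\rangle-1$, and these two bounds for all $\eps$ are the half-spin inequalities. The last claim follows by subtracting the two inequalities for $\nu'$.
\end{proof}

\begin{lemma}\label{l:least}
Fix $a$, a class, and $m\in\Z$. For $w\in\W$, the set $E_w$ of paths in the class with $\nu(wv_a)\ge m$ has a least element $\nu_w$. If $sw>w$, then $\nu_{sw}=\min(\nu_w,s\nu_w)$.
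\end{lemma}
\begin{proof}
Let $\alpha$ be an affine function that vanishes on the wall of $s$ and is positive on the fundamental alcove. Then $\nu-s\nu$ is a multiple of $\alpha$, so $\pi_s\nu=\min(\nu,s\nu)$ is one of $\nu$ and $s\nu$. The map $\pi_s$ preserves order within a class. Indeed, for $s=s_k$ with $0<k<n$, it replaces the height at $k$ by $\max(\nu(v_{k-1}),\nu(v_{k+1}))-1$. For $s_0$ and $s_n$, conjugate by a twist, which is an order isomorphism between classes by \eqref{e:ends}.

For the identity, $E_w$ is nonempty, bounded below, and closed under pointwise minimum of heights, so it has a least element. Suppose that $\nu_w$ exists and $sw>w$, so that $\alpha(wv_a)\ge0$. Every element of $E_{sw}$ is $s\nu$ for some $\nu\in E_w$, and $s\nu\ge\pi_s\nu\ge\pi_s\nu_w$. It remains to see that $\pi_s\nu_w\in E_{sw}$. This is clear if $\pi_s\nu_w=s\nu_w$. Otherwise $s\nu_w-\nu_w$ is a positive multiple of $\alpha$, and $\nu_w(swv_a)\ge\nu_w(wv_a)\ge m$.
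\end{proof}

By these two lemmas, for $x,w\in\W$ the half-spin inequalities at $(a,j)$ are equivalent to
\begin{equation}\label{e:least}
\nu_w(v_j)\le\nu_x(v_j)\quad\text{for all classes and all $m$.}
\end{equation}

\subsection{Symmetries}

We return to all four types. In type $\tD$, we also apply Definition~\ref{d:marked} to a value mark at a fork $j$ with $j^+\ge a$. We call such a mark {\bf auxiliary}. Auxiliary marks are not part of Definition~\ref{d:order}, but Lemma~\ref{l:closed} and part (b) below hold for them with the same proofs.

\begin{lemma}\label{l:sym}
Let $x,w\in G$ lie in the same coset of $\W$.
\begin{enumerate}
\item[(a)] We have $r_w^{\xi,\eta}(a,j)=r_{w^{-1}}^{\eta,\xi}(-j,-a)$. The half-spin inequalities for $(x,w)$ at $(a,j)$ are equivalent to those for $(x^{-1},w^{-1})$ at $(j,a)$.
\item[(b)] If $\res(j)\ne k$, then $r^{\xi,\eta}_{g_kw}(a,j)=r_w^{\xi,\eta'}(a,j)$. Here $\eta'=\eta+1$ if $\eta\ne\no$ and $\res(j^+)=k$, and $\eta'=\eta$ otherwise.
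\item[(c)] Let $c$ be a fork. If $c\ge a$, then $r_w^{\xi,\no}(a,c)=r_w^{\xi,1}(a,c-1)$. If $c<a$, then all marked rank inequalities at $(a,c)$ follow from the unmarked one, which is equivalent to the unmarked one at $(-a,-c)$.
\item[(d)] The relation $\preceq$ is invariant under inversion and under conjugation by twists.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The map $T\mapsto-w^{-1}T$ matches the admissible sets. For the second claim, take a path $\psi$ and apply Lemma~\ref{l:spin} to $\nu=-\psi\circ x^{-1}$. The path $\psi'=-\nu'\circ w$ has the class of $\psi$, and satisfies $\psi'(v_a)\le\psi(v_a)$ and $\psi'(w^{-1}v_j)\ge\psi(x^{-1}v_j)$.

(b) Use the map $T\mapsto g_kT$. The element $g_k$ preserves $(j,\infty)$ and $I(j,j^+)$, and it permutes the $j^+$-pairs. It changes the parity of a filling exactly when $\res(j^+)=k$.

(c) If $c\ge a$, the value mark $1$ at $c-1$ forbids exactly the sets of beads containing $c-\h$. If $c<a$ and $\xi\ne\no$, then $c=a^-$. By Lemma~\ref{l:closed}, the marked rank is then $r_w(a,c)$ rounded down to a prescribed parity, and this parity is the same for $x$ and $w$. The last assertion is Lemma~\ref{l:basic}(c).

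(d) Inversion is covered by (a). It then suffices to show that $x\preceq w$ implies $tx\preceq tw$ for a twist $t$. The marked rank inequalities at non-forks $j$ follow from (b), and they imply those at forks by (c). The condition of Lemma~\ref{l:spin} is preserved for $0<j<n$ because $t$ fixes $v_j$. It follows for $j\in\{0,n\}$ by \eqref{e:ends}.
\end{proof}

\subsection{A recursion for marked ranks}

In the next two lemmas we fix $a$ and $\xi$, and abbreviate $B_w=B_w(a)$ and $R_w(j,\eta)=r_w^{\xi,\eta}(a,j)$.

\begin{lemma}\label{l:rec}
Let $w\in G$, let $j$ be a non-fork, and let $\xi,\eta$ be allowed at $(a,j)$, with $(j,\eta)\ne(j^+-1,1)$. Put $\eta^-=\eta^+=\no$ if $\eta=\no$. Otherwise, put
\[
\eta^-=\begin{cases}\no&\text{if $j$ is a mirror,}\\ \eta&\text{otherwise,}\end{cases}\qquad
\eta^+=\begin{cases}\no&\text{if $j+1=j^+$,}\\ \eta+1&\text{otherwise.}\end{cases}
\]
Then
\[ R_w(j,\eta)\le\min\big(R_w(j-1,\eta^-),\ R_w(j+1,\eta^+)+1\big), \]
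with equality if $w$ is reversed at $\res(j)$. All marks here are allowed, except that $\eta^-$ is auxiliary when $\eta\ne\no$ and $j-1$ is a fork.
\end{lemma}
\begin{proof}
If $\xi\ne\no$, then $j>a^-$ because $j$ is not a fork. This gives the last sentence. Put $q=2j^+-j$.

Let $T$ be admissible for $(j,\eta)$. It is admissible for $(j-1,\eta^-)$, since a subset of $(j,\infty)$ that fills $I(j-1,j^+)$ fills $I(j,j^+)$ with the same parity. If $j+\h\in T$, then $T\setminus\{j+\h\}$ is admissible for $(j+1,\eta^+)$. If $j+\h\notin T$, then deleting at most one element makes $T$ admissible for $(j+1,\eta^+)$. This proves the inequality.

Suppose that $w$ is reversed at $\res(j)$. For $i\in\{j,q\}$ we have $w^{-1}(i+\h)<w^{-1}(i-\h)$, and hence:
\begin{enumerate}
\item[(1)] if $i-\h$ is a bead, then so is $i+\h$;
\item[(2)] if $\xi\neq\no$, $i-\h$ is a bead and $i+\h\in K$, then $i-\h\in K$.
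\end{enumerate}
Call $j$ critical if $\xi$ is active and $\min K=j+\h$.

\smallskip
{\bf Case:} $j+\h$ is a bead and $j$ is not critical.

If $T$ is admissible for $(j+1,\eta^+)$, then $T\cup\{j+\h\}$ is admissible for $(j,\eta)$. For the position mark, this holds because $j$ is not critical. For the value mark, it follows from the choice of $\eta^+$, or from $\eta\ne1$ when $j+1=j^+$. Thus $R_w(j,\eta)\ge R_w(j+1,\eta^+)+1$.

\smallskip
{\bf Case:} $j+\h$ is a gap or $j$ is critical.

By (1) or (2), $j-\h$ is a gap. So a set $T$ that is admissible for $(j-1,\eta^-)$ lies in $(j,\infty)$. We need a set of the same size that is admissible for $(j,\eta)$. We may take $T$ itself unless $\eta\neq\no$ and $T$ fills $I(j,j^+)$ with parity $\eta$. In that event, $T$ contains exactly one of $j+\h$ and $q-\h$, and the other is a gap.

If $j+\h\in T$, then $j$ is critical. Replace $j+\h$ by an element of $K\setminus T$. The new set misses both $j+\h\in K$ and $q-\h$, so it is admissible.

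If $q-\h\in T$, then $j$ is not a mirror, since otherwise $q=j+2n$ and $j-\h$ would be a bead. So $\eta^-=\eta$, and admissibility of $T$ gives $q+\h\notin T$. By (1), we can replace $q-\h$ by the bead $q+\h$. The new set does not fill $I(j,j^+)$. If $\xi$ is active, it does not contain $K$ either: if the added bead lies in $K$, then so does the deleted one, by (2). Thus $R_w(j,\eta)\ge R_w(j-1,\eta^-)$.
\end{proof}

The half-spin numbers allow us to eliminate the auxiliary marks.

\begin{lemma}\label{l:aux}
In type $\tD$, let $x,w\in\W$. Let $j$ be a fork with $j+n\ge a$, and let $\xi$ be allowed at $(a,j)$. Suppose that $R_x(i,\no)\le R_w(i,\no)$ for $i\in\{j,j+2n\}$, and that the half-spin inequalities hold at $(\res(a),\res(j))$. Then $R_x(j,\eta)\le R_w(j,\eta)$ for both auxiliary marks $\eta$.
\end{lemma}
\begin{proof}
We first express $\langle\eps,wv_a-v_j\rangle$ on the abacus. For a sign vector $\eps$, let $Y_\eps$ be the union of the runners through the points $\eps_i(i-\h)$, for $1\le i\le n$. Put
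\[ \gamma_w(\eps;a,j)=\#\{\text{beads of $B_w(a)$ in }Y_\eps\cap(j,\infty)\}-\#\{\text{gaps of $B_w(a)$ in }Y_\eps\cap(-\infty,j)\}. \]
Raising $a$ by one adds one to this number if $w(a+\h)\in Y_\eps$, and raising $j$ by one subtracts one if $j+\h\in Y_\eps$. Otherwise these steps leave it unchanged. We claim that
\begin{equation}\label{e:gamma}
2\gamma_w(\eps;a,j)=\langle\eps,wv_a-v_j\rangle+a-j.
\end{equation}
For $0\le a,j\le n$, Equation~\eqref{e:coord} gives $\gamma_w=\sum_i\big(\lceil\eps_i(wv_a)_i/2\rceil-\lceil\eps_i(v_j)_i/2\rceil\big)$. This is \eqref{e:gamma}, because $wv_a$ and $v_j$ have $a$ and $j$ odd coordinates. Both $Y_\eps$ and $w^{-1}Y_\eps$ contain exactly half of any interval centered at a mirror. So \eqref{e:gamma} is preserved when $a$ or $j$ is reflected in a mirror, and it holds in general.

Reflection in a fork $c$ shows that $\gamma_w(\eps;c,c)\equiv r_w(c,c)\equiv0$ mod $2$. If $\xi\ne\no$, it follows that
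\begin{equation}\label{e:parity}
\gamma_w(\eps;a,j)\equiv|w^{-1}Y_\eps\cap(a^-,a)|+|Y_\eps\cap(a^-,j)|\pmod 2.
\end{equation}
As $a^-$ and $j$ are mirrors, the parity of the last term depends on $\eps$ only through $\prod\eps_i$.

Now suppose that $m=R_x(j,\eta)>R_w(j,\eta)$, and let $I=(j,j+2n)$. A value mark lowers a marked rank by at most one. Therefore
\[ R_x(j,\no)=R_w(j,\no)=m,\qquad R_w(j,\eta)=m-1, \]
and $B_w$ fills $I$ with parity $\eta$. Let $T$ be an admissible set of size $m$ for $x$ and $(j,\eta)$.

Suppose that $|T\cap I|<n$. Then $R_w(j+2n,\no)\ge R_x(j+2n,\no)\ge m-n+1$. To a set attaining $R_w(j+2n,\no)$, add $n-1$ of the $n$ beads in $B_w\cap I$. If $\xi$ is active and $K_w$ meets $I$, choose the omitted bead in $K_w$. The result is admissible for $(j,\eta)$ and has at least $m$ elements, a contradiction.

Hence $B_x$ fills $I$ with parity $\eta+1$. Write $B_x\cap I=Y_{\eps^x}\cap I$ and $B_w\cap I=Y_{\eps^w}\cap I$. The sign vectors $\eps^x$ and $\eps^w$ have opposite products. By Lemma~\ref{l:basic}(a),
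\[ \gamma_x(\eps^x;a,j)=r_x(a,j), \]
and all beads of $B_w$ greater than $j$ lie in $Y_{\eps^w}$. By Lemma~\ref{l:spin} and \eqref{e:gamma}, there is an $\eps$ with the same product as $\eps^x$ such that $\gamma_w(\eps;a,j)\ge\gamma_x(\eps^x;a,j)$. The set $Y_\eps$ omits a runner of $Y_{\eps^w}$, and so it omits a bead of $B_w\cap I$. We obtain
\[ m\le r_x(a,j)=\gamma_x(\eps^x;a,j)\le\gamma_w(\eps;a,j)\le r_w(a,j)-1\le m. \]
Equality holds throughout. In particular, $Y_\eps$ contains every bead of $B_w$ greater than $j+2n$.

Since $r_w(a,j)>R_w(j,\no)$, condition (P) holds for $w$. Since $r_w(a,j)-R_w(j,\eta)=2$, the set $K_w$ is disjoint from $I$. Thus $K_w\subseteq Y_\eps$. Both $w^{-1}K_w$ and $w^{-1}Y_\eps$ fill $I(a,a^-)$, so they agree there, and
\[ |w^{-1}Y_\eps\cap(a^-,a)|\equiv\xi. \]
On the other hand, for $y\in I(a,a^-)$ the bead $x(y)$ is the last on its runner. So $x(y)\in Y_{\eps^x}$ if and only if $x(y)>j$. As $R_x(j,\no)=r_x(a,j)$, the mark $\xi$ does not forbid $B_x\cap(j,\infty)$. Hence
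\[ |x^{-1}Y_{\eps^x}\cap(a^-,a)|\not\equiv\xi. \]
By \eqref{e:parity}, this contradicts $\gamma_x(\eps^x;a,j)=\gamma_w(\eps;a,j)$.
\end{proof}

\subsection{The criterion}

\begin{proposition}\label{p:reduce}
Let $J\subsetneq S$ be normalized and put $A=\{k:s_k\notin J\}$. Let $x,w\in\W$, with $sw<w$ for all $s\in J$. If the inequalities of Definition~\ref{d:order} hold at all $(a,j)$ with $\res(j)\in A$, then $x\preceq w$.
\end{proposition}
\begin{proof}
We begin with the half-spin inequalities, in the form \eqref{e:least}. Fix $a$, a class and $m$. Call $j\in\{0,\dots,n\}$ bad if $\nu_w(v_j)>\nu_x(v_j)$. If $j$ is bad, then $s_j\in J$, so $\nu_w\le s_j\nu_w$ by Lemma~\ref{l:least}. Suppose that $0$ is bad. Since $s_0v_0=2v_2-v_0$, we get
\[ \nu_w(v_2)\ge\nu_w(v_0)\ge\nu_x(v_0)+4>\nu_x(v_2). \]
So $2$ is bad, and $\nu_w$ is at least as high there. The same holds for $n$ and $n-2$. If a bad $j$ exists, we can therefore choose one with $\nu_w(v_j)$ maximal and $0<j<n$. The path $\nu_w$ has no peak at $j$, so it is one unit higher at a neighbor of $j$. This neighbor is bad, a contradiction.

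Now suppose that some marked rank inequality fails. Call $j$ {\bf exposed} if the type is $\tD$, $j$ is not a mirror, and no integer $i$ with $j^-\le i\le j$ has residue in $A$. Define the {\bf level} of $(a,j,\xi,\eta)$ to be $2r_w^{\xi,\eta}(a,j)+j-a$. It is at least $-4$, by Lemmas~\ref{l:basic}(c) and \ref{l:closed}. Among the failing inequalities, choose one with $\xi=\no$ if possible; subject to this, one with $j$ not exposed if possible; and subject to this, one of least level. By hypothesis, $s_{\res(j)}\in J$.

\smallskip
{\bf Case:} $j$ is a fork.

If $j<a$, then $\xi=\no$ by Lemma~\ref{l:sym}(c) and our choice. We may then pass to $(-a,-j)$, which has the same level. So assume that $j\ge a$, and let $t$ be the twist $g_{\res(j)}$. We record only the indices $(j,\eta)$, since $a$ and $\xi$ stay fixed.

By Lemma~\ref{l:sym}(b) and (c), the failing inequality is the one for $(tx,tw)$ at $(j-1,0)$. The element $tw$ is reversed at $\res(j-1)$. Use the equality of Lemma~\ref{l:rec} for $tw$ and the inequality for $tx$. We find a failure for $(tx,tw)$ either at $(j-2,0)$, with the same marked rank of $tw$, or at $(j,\no)$, with marked rank one less. Translating back gives a failure for $(x,w)$ of smaller level, at $(j-2,1)$ or at $(j-1,0)$. The set $A$ is nonempty and, since $J$ is normalized, contains neither $\res(j)$ nor $\res(j-1)$. So neither $j-1$ nor $j-2$ is exposed. This contradicts our choice.

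\smallskip
{\bf Case:} $j$ is not a fork.

Now $w$ is reversed at $\res(j)$. Lemma~\ref{l:rec} gives a failure at $(j-1,\eta^-)$ or $(j+1,\eta^+)$ whose level is one less. If $j$ is not exposed, then neither is $j\pm1$, because $\res(j)\notin A$. This contradicts our choice unless the new failure is at an auxiliary mark. In that event the type is $\tD$ and $j-1$ is a fork. By Lemma~\ref{l:aux}, there is a failure at $(j-1,\no)$ or $(j-1+2n,\no)$. Forks are not exposed, so by our choice $j$ is not exposed. But then $\res(j-1)\in A$, and this last failure contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We first show that $\preceq$ is the Bruhat order. Conjugation by the translation $y\mapsto y+n$ exchanges the two realizations of $\tB_n$ and respects marked ranks. So for this step we may omit type $\tB/D$, and then $v_0$ is a special vertex. By Lemma~\ref{l:sym}(d), it remains to check (a)--(c) of Lemma~\ref{l:principle}. Conjugating by twists, we may assume in (a) and (b) that $s=s_k=g_k$ with $k$ not a fork. Left multiplication by $s$ then leaves unchanged all marked ranks, auxiliary or not, and all half-spin numbers with $\res(j)\ne k$.

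For (a), suppose that $sw>w$ and $\res(j)=k$. The right side of the inequality in Lemma~\ref{l:rec} is the same for $w$ and $sw$, and equality holds for $sw$. In the excluded case $(j,\eta)=(j^+-1,1)$, the marked rank is unchanged by Lemma~\ref{l:sym}(c). The half-spin inequalities follow from Lemma~\ref{l:least} and \eqref{e:least}.

For (b), apply Proposition~\ref{p:reduce} to $s*x$ and $s*w$, with $J=\{s\}$.

For (c), put $p=\h wv_0\in\Z^n$. By \eqref{e:coord}, we have $r_w(0,2nm)=\sum_i\max(|p_i|-m,0)$ for $m\ge0$. The sum of the $l$ largest of the $|p_i|$ is therefore
\[ \min_{m\ge0}\big(lm+r_w(0,2nm)\big), \]
which is monotone for $\preceq$. Up to positive factors, these sums are the coordinates of $\operatorname{dom}(w)$ in the basis of simple coroots. The only exceptions are the last two coordinates in type $\tD$. Those are positive multiples of $M^{\pm1}(p)$, and they are monotone by Lemma~\ref{l:spin}. Hence $\preceq$ is the Bruhat order.

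Finally, let $J$ be normalized, in any of the four types. If $s_k\notin J$, then $\W_J$ fixes $v_k$, so the relation $x\preceq_kw$ depends only on the cosets. We may thus take $w$ longest in $w\W_J$, in which case $x\W_J\le w\W_J$ if and only if $x\le w$. If $x\le w$, then all relations $x\preceq_kw$ hold. Conversely, if they hold whenever $s_k\notin J$, then Proposition~\ref{p:reduce} applies to $(x^{-1},w^{-1})$ by Lemma~\ref{l:sym}(a). It gives $x\le w$.
\end{proof}

\subsection{Symmetric cores}\label{s:coreproof}

\begin{proof}[Proof of Theorem~\ref{t:cores}]
By Theorem~\ref{t:main}, we must show that $x\preceq_0w$ is equivalent to (i)--(iii). By periodicity we may take $a=0$. Put $f(j)=r_w(0,j)-r_x(0,j)$, so that $f(-j)=f(j)$. Condition (i) says that $f\ge0$, and we assume this from now on. Then $f(j)$ is the number of boxes of $\lambda/\mu$ on diagonal $j$.

\smallskip
{\bf Half-spin numbers.} The half-spin inequalities imply (iii) by Lemma~\ref{l:spin}. Conversely, given a path $\nu$, condition (iii) provides a $\nu'$ of the same class with
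\[ \nu'(wv_0)-\nu'(v_j)\ge\nu(xv_0)-\nu(v_j). \]
Since $\W$ preserves classes, $\nu'(wv_0)\equiv\nu(xv_0)$ mod $4$. Adding a multiple of $4$ to $\nu'$ makes these two values equal, and then $\nu'$ satisfies the condition of Lemma~\ref{l:spin}.

\smallskip
{\bf Value marks.} For a fork $c$ and $j<c$, call $I(j,c)$ an {\bf odd window} if both abaci fill it, $f(j)=0$, and $f(c)$ is odd. An abacus fills $I(j,c)$ exactly when the corresponding part of its boundary path is symmetric about diagonal $c$. The components of $\lambda/\mu$ occupy the maximal runs of diagonals on which $f>0$. The size of a component symmetric about diagonal $c$ has the parity of $f(c)$. Considering a smallest odd window about $c$, we see that (ii) holds if and only if there is no odd window.

Let $c\ge0$ be a fork, let $c-n\le j<c$, and take $\xi=\no$. The inequality with value mark $\eta$ fails at $j$ exactly when $f(j)=0$ and (V) holds for $w$ but not for $x$. In that case $f(2c-j)\ge0$ forces $B_x$ to have at least $c-j$ beads in $I(j,c)$, so it fills this interval, with the other parity. Hence the inequality fails for some $\eta$ if and only if $I(j,c)$ is an odd window. In particular, (ii) implies all inequalities with $\xi=\no$.

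Conversely, suppose that $I(j,c)$ is an odd window. By symmetry we may take $c\ge0$. Then $c\ge n$, because $f(0)$ is even when $0$ is a fork. By Lemma~\ref{l:basic}(b), the sets $B_w(0)\subseteq B_w(2n)\subseteq B_w(2c)$ agree on the window. So every subinterval of length $2n$ contains $n$ beads, and the same is true for $x$. Thus $f$ is $2n$-periodic from $j$ to $2c-j$, and it is symmetric about $c$ there. We may therefore assume that $j\ge c-n$, and then an inequality with a value mark fails. If this mark is auxiliary, we apply Lemma~\ref{l:aux}. In either case $x\not\preceq_0w$.

\smallskip
{\bf Position marks.} These are allowed at $a=0$ only in type $\tB/D$, where $a^-=-n$. It remains to deduce their inequalities from (i) and (ii). Suppose that the inequality with marks $\xi\ne\no$ and $\eta$ fails at $j$. Then $j>-n$ by Lemma~\ref{l:sym}(c), and $f(j)<d_w-d_x$ in the notation of Lemma~\ref{l:closed}. Condition (P) holds for $w$, since the inequality without $\xi$ holds.

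The last beads of $B_w$ are the $n$ elements of $K_w$ and their reflections in $-n$. So $B_w$ has $|K_w\cap(j,\infty)|=n$ beads in $(j,j+2n)$, one on each pair of opposite runners. Similarly, $B_x$ has $|K_x\cap(j,\infty)|$ beads there. Put $I=I(j,j^+)$. We claim that
\begin{equation}\label{e:claim}
\text{if $d_w=2$ and $f(j+2n)=0$, then (V) holds for $x$ and $K_x$ is disjoint from $I$.}
\end{equation}
Indeed, $B_w$ has no last bead in $I$, so it fills $I+2n$ with parity $\eta$. By the inequality with marks $(\no,\eta)$ at $j+2n$, so does $B_x$. The claim follows from Lemma~\ref{l:basic}(a) and (b).

If $K_x\not\subseteq(j,\infty)$, then $0\le f(j+2n)<f(j)$. This forces $f(j)=1$, $f(j+2n)=0$, $d_w=2$ and $d_x=0$, contradicting \eqref{e:claim}.

So $K_x\subseteq(j,\infty)$, and $f(i+2n)=f(i)$ for $-n\le i\le j$. Condition (P) holds for $x$ if and only if $f(-n)=f(n)$ is even. Neither abacus has a last bead in $(-2n-j,j)$. So in either abacus, a point $y\in I(-j,n)$ is a bead if and only if $y-2n$ is a bead, that is, if and only if $2n-y$ is a gap. Thus both abaci fill $I(-j,n)$.

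If $f(j)=0$, then $f(n)$ is even, because $I(-j,n)$ is not an odd window. Then (P) holds for $x$, so $d_x=1$ and $d_w=2$. But \eqref{e:claim} gives $d_x=2$.

If $f(j)=1$, then $d_w=2$ and $d_x=0$, so $f(n)$ is odd. Both abaci fill $I$, with opposite parities, so $f(j^+)$ is even. But $j^+\equiv-n$ mod $2n$, and periodicity gives $f(j^+)=f(-n)$, which is odd. This contradiction completes the proof.
\end{proof}

\section{Future work}\label{s:future}

We have not treated the exceptional affine Weyl groups. Lemma~\ref{l:principle} applies to them, so it would be enough to find explicit statistics with its three properties.

In type $\tA$, the covering relations between cores are described by ribbons. It would be useful to extract a similar description in types $\tB$ and $\tD$ from Theorem~\ref{t:cores}. One may also ask for an irredundant subfamily of the inequalities in Definition~\ref{d:order}.

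\end{document}
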